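\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\1{{\mathbf 1}}
\def\e{{\mathbf e}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\tmix{t_{\rm mix}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{Phase diffusion and convergence to equilibrium in sparse oscillating networks of non-linear Hawkes processes}
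\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks of $N$ non-linear Hawkes processes are studied, with a bounded rate function, a memory kernel which is a sum of Erlang kernels, and a weight matrix within a small fixed distance, in operator norm, of the mean field matrix. This covers random regular graphs of large fixed degree and weights with Gaussian disorder, for which the mean field equation is in general not the large population limit. No sub-criticality is assumed. If the mean field equation has a stable cycle, the phase of the collective rhythm is shown to be asymptotically Brownian on the time scale $N$. If this cycle is the only attractor of a Morse--Smale flow, the total variation distance of the spike trains to equilibrium at time $sN$ is asymptotically that of a Brownian motion on the circle, so that the mixing time is linear in $N$. By contrast, it is $O(\log N)$ if the only attractor is an equilibrium, and exponential for doubly stochastic weights if there are several attractors. The main tool is an inequality which bounds the gradient of the transition semigroup by its time derivative.
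\end{abstract}

\section{Introduction}

Non-linear Hawkes processes are a standard model for the spike trains of interacting neurons, and much of their theory concerns the return to equilibrium. \cite{bm} proved stability under a sub-criticality condition, and also for bounded rates. \cite{dlo} took memory kernels which are sums of Erlang kernels, so that the intensity is a function of a piecewise deterministic Markov process, the \emph{Markovian cascade}. They proved that the cascade is positive Harris recurrent and couples with its stationary version. One of their reasons for choosing these kernels is that they generate rhythms: \cite{dl} had found attracting periodic orbits in the mean field limit. Thus a finite network forgets its initial state, whereas the limit equation remembers its phase forever. It is natural to ask how long a network of $N$ neurons needs to forget, and whether the answer depends on every neuron being connected to every other one. For sparse inhibitory networks of integrate-and-fire neurons, \cite{bh} argued by formal expansions that the rhythm loses its coherence through a slow diffusion of its phase.

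The rigorous results known to us concern mean field interactions, diverging degrees or bounded time intervals. Phase diffusion was proved by \cite{gps} for a differential equation with small noise, by \cite{bgp} and \cite{lp} for mean field diffusions, and by \cite{an25} for wandering bumps of densely connected Hawkes processes. For mean field jump processes, \cite{bbl} obtain cutoff near an attracting fixed point and \cite{ys} treat the exponential time scale of metastability. \cite{lo} studies large deviations for a diffusion approximation of the oscillating cascade. On random graphs with diverging degrees, \cite{an23} follows sub-critical Hawkes networks for polynomial times. On graphs of bounded degree, limit theorems on fixed time intervals are available, see \cite{gr}.

Here we consider spike trains $Z^1,\dots,Z^N$ having intensities
\begin{equation}\label{eq:int}
f\Big(\sum_{j=1}^N W_{ij}\int_{]-\infty,t[}h(t-s)\,dZ^j_s\Big),\qquad 1\le i\le N .
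\end{equation}
Our assumption on the weights is that $W$ is within a small distance $\rho$, in operator norm, of the matrix with all entries $1/N$. The number $\rho$ does not tend to zero with $N$. Each neuron may therefore have a bounded number of neighbours, and no symmetry is required.

Suppose that the mean field equation has a stable cycle. Theorem \ref{thm:phase} provides a phase for the network and shows that, on the time scale $N$, it performs a Brownian motion on the circle around a deterministic rotation. The variance $\sigma_W^2$ is close to an explicit positive constant. Theorem \ref{thm:mix} gives the consequence for convergence to equilibrium, in the sense of the stability in variation of \cite{bm}. If the cycle is the only attractor and the flow is of Morse--Smale type, the distance to equilibrium at time $sN$, from the worst initial state, equals
\[
\frac12\int_0^1\Big|\sum_{n\ne0}e^{-2\pi^2n^2\sigma_W^2s}\,e^{2\pi in\vartheta}\Big|\,d\vartheta+o(1).
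\]
In particular the mixing time is asymptotically proportional to $N/\sigma_W^2$. The same theorem treats an attracting equilibrium and several attractors.

The usual proof of phase diffusion applies It\^o's formula to the asymptotic phase of the limit equation. In our setting the drift of the population average differs from the mean field drift by a term which depends on the whole microscopic state and does not vanish as $N\to\infty$. That proof then loses track of the phase after a time independent of $N$. We work instead with the transition semigroup. Its gradient is contracted in all directions except the direction of the motion, and its component in that direction is the time derivative. Hence the whole gradient is controlled by the time derivative (Proposition \ref{prop:grad}). It follows that a change of initial state is asymptotically equivalent to a shift in time, and this defines the phase. Since the semigroup commutes with time shifts, the increments of the phase are asymptotically independent and identically distributed. The passage to total variation uses a small dilation of time, an idea of \cite{mo} and \cite{rv}.

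Section \ref{sec:model} introduces the model. The gradient bounds are proved in Section \ref{sec:grad} and the two theorems in Section \ref{sec:long}. Section \ref{sec:ex} checks the assumptions on an example with one Erlang kernel. The escape from unstable orbits is proved in the Appendix.

\section{Model definition and preliminary remarks}\label{sec:model}

For $x=(x_1,\dots,x_N)$ with scalar or vector entries, $|x|$ is the Euclidean norm, $\|x\|=|x|/\sqrt N$ and $\bar x=N^{-1}\sum_jx_j$. We write $m\1=(m,\dots,m)$, and $m\e_j$ for the vector having $m$ in position $j$ and $0$ elsewhere. Matrices carry the Euclidean operator norm, and $\Pi$ is the $N\times N$ matrix with entries $1/N$. Finally $\T=\R/\mathbb Z$, identified with $[0,1[$, and $\chi(\vartheta)=e^{2\pi i\vartheta}$. The next three assumptions are in force throughout.

\begin{assumption}
The rate function $f$ is of class $C^2$, the derivatives $f'$ and $f''$ are bounded, and $0<f_*\le f\le f^*<\infty$.
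\end{assumption}

\begin{assumption}
The memory kernel is $h(t)=\sum_{i=1}^Lc_ie^{-\alpha_it}t^{n_i}/n_i!$, with $c_i\in\R$, $\alpha_i>0$ and integers $n_i\geq0$.
\end{assumption}

\begin{assumption}\label{ass:W}
The weight matrix is $W=\Pi+Q$, where $|Q|\le\rho$.
\end{assumption}

Put $\kappa=\sum_i(n_i+1)$. Then $h(t)=\ell\cdot e^{tA}b$ for some $\ell,b\in\R^\kappa$, where $A$ consists of Jordan blocks with eigenvalues $-\alpha_i$. Fix $a>0$ such that $|e^{tA}|\le Ce^{-2at}$ for $t\ge0$. The matrix $A$ acts on $x\in(\R^\kappa)^N$ entry by entry. Set
\[
u_i(x)=\sum_jW_{ij}\,\ell\cdot x_j,\qquad \lambda_i(x)=f(u_i(x)).
\]
We work on the canonical space of $N$ counting processes $Z=(Z^1,\dots,Z^N)$ without common jumps, with its natural filtration $(\cF_t)$ and the shifts $(\theta_tZ)_s=Z_{t+s}-Z_t$.

\begin{definition}
For $x\in(\R^\kappa)^N$, the \emph{Markovian cascade} started from $x$ is
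\[
X^j_t=e^{tA}x_j+\int_{]0,t]}e^{(t-s)A}b\,dZ^j_s,\qquad1\le j\le N,
\]
under the law $P_x$ for which all $M^j_t=Z^j_t-\int_0^t\lambda_j(X_s)\,ds$ are martingales.
\end{definition}

This is \eqref{eq:int}, the past before time $0$ being summarised by $x$. The generator of $X$ is
\[
\cL U(x)=\sum_jAx_j\cdot\nabla_jU(x)+\sum_j\lambda_j(x)\Delta_jU(x),\qquad\Delta_jU(x)=U(x+b\e_j)-U(x).
\]
A \emph{functional} is a measurable function of $Z$ alone. The cascade has a unique invariant probability measure $\pi$ (Remark \ref{rem:pi}). We study the non-increasing function
\[
\cD_W(t)=\sup_{\|x\|\le N}\ \sup_{0\le\Phi\le1}\big|E_x[\Phi\circ\theta_t]-E_\pi\Phi\big|,
\]
where $\Phi$ ranges over functionals, and $\tmix=\inf\{t:\cD_W(t)\le1/4\}$. Some bound on $x$ is needed since the state space is unbounded. Our lower bounds use only states with $\|x\|\le C$.

Constants $c,C>0$ depend only on $f$, $h$ and the orbits of \eqref{eq:mf} under consideration. \emph{All statements are made for $\rho$ sufficiently small in terms of these data, and $N$ sufficiently large in terms of $\rho$}; in particular $N\ge\rho^{-2}$. We write $o_\rho(1)$ for a quantity bounded by a function of $\rho$ which tends to $0$ with $\rho$, and $o_N(1)$ for a quantity tending to $0$ as $N\to\infty$ with $\rho$ fixed. Both are uniform in $W$ and in the initial states considered.

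\subsection{The mean field flow}

Let $\varphi_t$ be the flow in $\R^\kappa$ of
\begin{equation}\label{eq:mf}
\dot m=F(m):=Am+f(\ell\cdot m)\,b .
\end{equation}
An \emph{$\varepsilon$-solution} is an absolutely continuous path $y$ with $|\dot y-F(y)|\le\varepsilon$. By an \emph{orbit} we mean an equilibrium or a \emph{cycle}, that is, a non-constant periodic orbit. A hyperbolic orbit is called \emph{stable} if it is attracting, and \emph{unstable} otherwise.

Let $\Gamma$ be a stable orbit. We use two classical consequences of linearisation and Floquet theory. There are $\nu\in\,]0,a]$ and $\delta_0>0$ such that
\begin{align}
D\varphi_S(m)&=F(\varphi_S(m))\,\eta(m)^T+O(e^{-2\nu S}),\qquad m\in\Gamma,\ S\ge0,\label{eq:floq}\\
\dist(y_t,\Gamma)&\le Ce^{-\nu t}\dist(y_0,\Gamma)+C\varepsilon,\qquad t\geq0,\label{eq:attr}
\end{align}
for every $\varepsilon$-solution with $\varepsilon\le\delta_0$ and $\dist(y_0,\Gamma)\le\delta_0$. For an equilibrium we take $\eta=0$. For a cycle, parametrised by a solution $\gamma$ of minimal period $T$, the function $\eta(\gamma(t))$ is the periodic solution of the adjoint equation
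\begin{equation}\label{eq:adj}
\dot\psi=-DF(\gamma)^T\psi=-A^T\psi-f'(\ell\cdot\gamma)(b\cdot\psi)\,\ell
\end{equation}
normalised by $\psi\cdot\dot\gamma=1$. We put
\begin{equation}\label{eq:sigma0}
\sigma_0^2=\frac1{T^3}\int_0^Tf(\ell\cdot\gamma(t))\,\big(b\cdot\eta(\gamma(t))\big)^2dt .
\end{equation}

\begin{remark}\label{rem:nondeg}
A non-zero solution of \eqref{eq:adj} which is bounded on $\R_+$ cannot satisfy $b\cdot\psi\equiv0$, because it would then equal $e^{-tA^T}\psi(0)$. This holds along any solution $\gamma$ of \eqref{eq:mf}. In particular $\sigma_0^2>0$.
\end{remark}

A point $m$ is \emph{chain recurrent} if for every $\varepsilon>0$ some $\varepsilon$-solution of duration at least $1$ starts and ends within $\varepsilon$ of $m$; compare \cite{co}. The following assumption holds for Morse--Smale flows. It is not needed for Theorem \ref{thm:phase}.

\begin{assumption}\label{ass:MS}
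The chain recurrent set of \eqref{eq:mf} is a finite union of hyperbolic orbits.
\end{assumption}

The link between the network and \eqref{eq:mf} is the following.

\begin{lemma}\label{lem:good}
There is a constant $R_0$ such that for all $x$ the event
\[
\cG=\big\{\|X_t-e^{tA}x\|\le R_0\text{ and }|\bar M_{t+s}-\bar M_t|\le\rho\text{ for all }t\le N^2,\ s\le1\big\}
\]
satisfies $P_x(\cG)\geq1-N^{-4}$. Also $P_x(\|X_t-e^{tA}x\|>R_0)\le N^{-4}$ for every $t\ge0$. On $\cG$, the path $y_t=\bar X_t-\int_0^te^{(t-s)A}b\,d\bar M_s$ satisfies
\begin{equation}\label{eq:pseudo}
|y_t-\bar X_t|\le C\rho,\qquad|\dot y_t-F(y_t)|\le C\rho(1+\|X_t\|),\qquad t\le N^2.
\end{equation}
\end{lemma}

\begin{proof}
Construct the $Z^j$ by thinning independent Poisson processes $\mathcal P^j$ of rate $f^*$. For $t\in[k,k+1]$,
\begin{equation}\label{eq:Y}
|X^j_t-e^{tA}x_j|\le Y_j(k):=C\sum_{l=0}^ke^{-2a(k-l)}\mathcal P^j(]l,l+1]).
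\end{equation}
The $Y_j(k)$ are i.i.d.\ in $j$, with exponential moments of all orders bounded uniformly in $k$. By Rosenthal's inequality, $\|Y(k)\|^2>EY_1(k)^2+1$ has probability at most $CN^{-8}$. The martingale $\bar M$ has jumps $1/N$ and its predictable bracket grows at rate at most $f^*/N$. By Bernstein's inequality it moves by more than $\rho/3$ during $[k,k+1]$ with probability at most $2e^{-c\rho^2N}$. A union bound gives the probability estimates. Integration by parts gives the first bound in \eqref{eq:pseudo}. The second follows from $\dot y=Ay+\bar\lambda(X_t)b$ and
\begin{equation}\label{eq:spread}
\|u(x)-(\ell\cdot\bar x)\1\|\le C\rho\|x\|,
\end{equation}
which is a consequence of Assumption \ref{ass:W}.
\end{proof}

Since $f$ is bounded, all orbits lie in a fixed ball. Fix $R$ with $R\ge R_0+1+|e^{tA}m|$ for all $t\ge0$ and all $m$ in this ball. For a stable orbit $\Gamma$, let $m(x)\in\Gamma$ be a measurable choice of a point nearest to $\bar x$, and put
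\[
\cB=\{x:\ \|x\|\le R,\ \dist(\bar x,\Gamma)\le\sqrt\rho\}.
\]
Let $x\in\cB$. By \eqref{eq:attr}, \eqref{eq:pseudo} and Gronwall's lemma, there is a constant $t_0$ such that on $\cG$, at times up to $N^2$,
\begin{equation}\label{eq:track}
\|X_t\|\le C,\qquad X_t\in\cB\ \text{ if }t\ge t_0,\qquad|\bar X_{t+r}-\varphi_r(m(X_t))|\le C_S\sqrt\rho\ \text{ if }0\le r\le S,
\end{equation}
for every fixed $S$. If $x=m\1$ with $m\in\Gamma$, then on $\cG$ we have $X_t\in\cB$ for all $t\le N^2$.

\subsection{Some comments on the weights}

Assumption \ref{ass:W} holds if $W$ is $1/d$ times the adjacency matrix of a $d$-regular graph whose non-trivial eigenvalues are at most $\rho d$ in absolute value. By \cite{fr}, the non-trivial eigenvalues of a uniform random $d$-regular graph are at most $2\sqrt{d-1}+o(1)$ in absolute value with probability tending to one. Hence every fixed $d\ge4/\rho^2$ is allowed. The assumption also holds, with probability tending to one, for $W_{ij}=1/N+gG_{ij}/\sqrt N$ with independent standard Gaussian $G_{ij}$ and $0\le g<\rho/2$. About half of these weights are negative. In both examples the inputs $u_i$ keep fluctuating from neuron to neuron as $N\to\infty$, and our results hold for each such realisation of $W$.

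\section{Gradient bounds for the Markovian cascade}\label{sec:grad}

\subsection{A response formula}

We use the martingale representation and Girsanov theorems for point processes, see \cite{ja}. Under $P_x$, every square integrable functional can be written as $\Phi=E_x\Phi+\sum_i\int_0^\infty\zeta^i_s\,dM^i_s$ with $\zeta$ predictable, and $\Var_x\Phi=E_x\int_0^\infty\sum_i\lambda_i(X_s)(\zeta^i_s)^2ds$.

\begin{lemma}\label{lem:resp}
The laws $P_x$ are mutually absolutely continuous, and
\begin{equation}\label{eq:chi}
E_x\big[(dP_{x+v}/dP_x)^2\big]\le e^{C|v|^2}.
\end{equation}
If $\sup_xE_x\Phi^2<\infty$, then $U(x)=E_x\Phi$ is differentiable. Put
\[
p=\sum_j\nabla_jU(x),\qquad I=\int_0^\infty e^{-2as}\big(E_x\|N\zeta_s\|^2\big)^{1/2}ds\le C\sqrt{N\Var_x\Phi}.
\]
Then $|p|\le CI$ and
\begin{gather}
p=\int_0^\infty e^{sA^T}\ell\;E_x\xi_s\,ds,\qquad\xi_s=\sum_i(W\1)_if'(u_i(X_s))\,\zeta_s^i,\label{eq:p}\\
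\|N\nabla U(x)-p\1\|+\|N\Delta U(x)-(b\cdot p)\1\|\le C\rho I,\label{eq:flat}\\
|\cL U(x)-p\cdot F(\bar x)|\le C\rho(1+\|x\|)I.\label{eq:ward}
\end{gather}
\end{lemma}

\begin{proof}
Put $\delta^v_i(s)=\lambda_i(X_{s-}+e^{sA}v)-\lambda_i(X_{s-})$. The density $\cE^v_t$ of $P_{x+v}$ with respect to $P_x$ on $\cF_t$ solves $d\cE^v=\cE^v_-\sum_i(\delta_i^v/\lambda_i)\,dM^i$. By Gronwall's lemma,
\begin{equation}\label{eq:E2}
E_x(\cE_t^v-1)^2\le\exp\Big(C\int_0^\infty|u(e^{sA}v)|^2ds\Big)-1,\qquad t\le\infty .
\end{equation}
This proves the first assertion. Computing the covariance of $\cE_\infty^v$ and $\Phi$ we get
\begin{equation}\label{eq:resp}
U(x+v)-U(x)=\int_0^\infty E_x\Big[\cE_s^v\sum_i\delta_i^v(s)\zeta^i_s\Big]ds .
\end{equation}
Let $\tilde\zeta^i_s=f'(u_i(X_s))\zeta^i_s$. Taylor's formula for $f$ and \eqref{eq:E2} show that $U$ is differentiable, with
\[
\nabla_jU(x)=\int_0^\infty e^{sA^T}\ell\;E_x(W^T\tilde\zeta_s)_j\,ds .
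\]
Summing over $j$ gives \eqref{eq:p} and $|p|\le CI$. Since $({\rm Id}-\Pi)W^T=({\rm Id}-\Pi)Q^T$, the first term of \eqref{eq:flat} is at most $C\rho I$.

Now take $v=b\e_j$ and write $\cE^j,\delta^j$. The rows and columns of $W$ have Euclidean norm at most $2\rho$. Hence $E_x(\cE_s^j-1)^2\le C\rho^2$. Moreover the matrix $(W_{ij}^2)$ has row and column sums, and thus operator norm, at most $4\rho^2$. As $\delta_i^j=f'(u_i)W_{ij}h(s)+O(W_{ij}^2h(s)^2)$, the vector $Y$ with entries $Y_j=\sum_i\delta_i^j\zeta^i_s$ satisfies
\[
|Y-h(s)W^T\tilde\zeta_s|\le C\rho^2e^{-2as}|\zeta_s|,\qquad|Y|\le Ce^{-2as}|\zeta_s|.
\]
By the Cauchy--Schwarz inequality, $\sum_j(E_x[(\cE^j_s-1)Y_j])^2\le C\rho^2E_x|Y|^2$. Therefore \eqref{eq:resp} yields $\|N(\Delta_jU-b\cdot\nabla_jU)_j\|\le C\rho I$, which completes \eqref{eq:flat}. Inserting \eqref{eq:flat} in the generator gives $\cL U=p\cdot(A\bar x+\bar\lambda(x)b)+O(\rho(1+\|x\|)I)$, and \eqref{eq:ward} follows from \eqref{eq:spread}.
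\end{proof}

\begin{remark}\label{rem:pi}
The cascade is Feller by \eqref{eq:chi} and its laws are tight by \eqref{eq:Y}, so an invariant probability measure exists. Long time averages of a bounded Lipschitz function of $X$ depend on $Z$ only. Since all $P_x$ are equivalent, any two ergodic invariant measures coincide. By Lemma \ref{lem:good}, $\pi(\|x\|\le R)\ge1-N^{-4}$.
\end{remark}

\begin{corollary}\label{cor:lin}
If $|k|\le1$ on $[0,S]$, then $\sup_x\Var_x\int_0^Sk(s)\,d\bar Z_s\le C_S/N$.
\end{corollary}

\begin{proof}
Let $\Phi_r=\int_0^rk(S-r+s)\,d\bar Z_s$, $V_r(x)=E_x\Phi_r$ and $v(r)=\sup_x\Var_x\Phi_r$. The integrand of $\Phi_r$ is $\zeta^i_s=k(S-r+s)/N+\Delta_iV_{r-s}(X_{s-})$ for $s\le r$. By Lemma \ref{lem:resp}, $|\Delta V_r|^2\le Cv(r)$. Thus $v(r)\le C\int_0^r(1/N+v(s))\,ds$, and Gronwall's lemma applies.
\end{proof}

\subsection{Dilation of time}

From now on we write $U_t(x)=E_x[\Phi\circ\theta_t]$. The next lemma uses only that $|W|$ is bounded. It shows that no such network can keep its phase for much longer than $N$.

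\begin{lemma}\label{lem:dil}
If $|\Phi|\le1$, $\|x\|\le R$, $t\ge1$ and $0\le\varepsilon\le1$, then $|U_{t+\varepsilon}(x)-U_t(x)|\le C\varepsilon\sqrt{N/t}$.
\end{lemma}

\begin{proof}
Let $\tau(s)=s+\varepsilon\min(s/t,1)$, and let $\tilde P$ be the law of $(Z_{\tau(s)})_{s\geq0}$ under $P_x$. Then $U_{t+\varepsilon}(x)=\tilde E[\Phi\circ\theta_t]$. Under $\tilde P$ the intensities are $\tilde\lambda_i(s)=\tau'(s)f(u_i(\tilde X_{s-}))$, where
\[
\tilde X^j_s=e^{\tau(s)A}x_j+\int_{]0,s]}e^{(\tau(s)-\tau(r))A}b\,dZ^j_r .
\]
Since $0\le\tau(s)-\tau(r)-(s-r)\le(\varepsilon/t)(s-r)1_{\{r<t\}}$,
\[
|\tilde X_s^j-X^j_s|\le\frac{C\varepsilon}t\Big(e^{-as}|x_j|+\int_0^{s\wedge t}e^{-a(s-r)}dZ^j_r\Big).
\]
It follows that $E_x|\tilde\lambda(s)-\lambda(X_s)|^2\le CN(\varepsilon/t)^2e^{-2a(s-t)_+}$. The relative entropy of $P_x$ with respect to $\tilde P$ is
\[
E_x\int_0^\infty\sum_i\Big(\lambda_i\log\frac{\lambda_i}{\tilde\lambda_i}-\lambda_i+\tilde\lambda_i\Big)ds\le\frac1{f_*}E_x\int_0^\infty|\tilde\lambda-\lambda|^2ds\le\frac{C\varepsilon^2N}t .
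\]
Pinsker's inequality gives the result.
\end{proof}

\subsection{The gradient near a stable orbit}

If $t\mapsto\Phi\circ\theta_t$ is $C^1$ for every path, its derivative has the form $\Phi'\circ\theta_t$. If $\Phi$ and $\Phi'$ are bounded, then $U_t':=\partial_tU_t=E_\cdot[\Phi'\circ\theta_t]$. Moreover $U_t'=\cL U_t$, because $U_{t+\varepsilon}(x)=E_xU_t(X_\varepsilon)$ and $U_t$ is bounded and differentiable.

\begin{proposition}\label{prop:grad}
Let $\Gamma$ be a stable orbit, $x\in\cB$ and $t\le N^{3/2}$. Suppose that $|\Phi|\le1$ and $\sup_y\Var_y\Phi\le v$. If $\Gamma$ is an equilibrium, put $\omega=0$. If $\Gamma$ is a cycle, suppose that $\Phi'$ exists, that $|\Phi'|\le1$, and put $\omega=(E_xU_0'(X_t)^2)^{1/2}$. Let
\[
w(s)=\omega+N^{-1}+\sqrt{Nv}\,e^{-\nu(t-s)} .
\]
Then, for $0\le s\le t$,
\begin{equation}\label{eq:grad}
E_x\big[\|N\nabla U_{t-s}(X_s)\|^2+\|N\Delta U_{t-s}(X_s)\|^2\big]\le Cw(s)^2 .
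\end{equation}
If $\Gamma$ is a cycle and $t\ge\log N$, then, with $\eta=\eta(m(x))$,
\begin{equation}\label{eq:dir}
\|N\nabla U_t(x)-U_t'(x)\,\eta\1\|+\|N\Delta U_t(x)-U_t'(x)(b\cdot\eta)\1\|\le o_\rho(1)\,w(0).
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta$ be the integrand of $\Phi\circ\theta_t$ under $P_x$, so that $\zeta_s=\Delta U_{t-s}(X_{s-})$ for $s\le t$. Put
\[
g(s)=\big(E_x\|N\zeta_s\|^2\big)^{1/2},\qquad G(s)=\int_s^\infty e^{-2a(r-s)}g(r)\,dr .
\]
Then $G(t)\le C\sqrt{Nv}$. For $s\le t$ let $p_s$ and $I_s$ be the quantities of Lemma \ref{lem:resp} for the functional $\Phi\circ\theta_{t-s}$ at the point $X_s$. We have $I_s\le C\sqrt N$. Writing $[\,\cdot\,]$ for the norm of $L^2(P_x)$, the Markov property gives $[I_s]\le G(s)$. Hence, by \eqref{eq:flat},
\begin{equation}\label{eq:gp}
g(s)\le C[p_s]+C\rho G(s)\le CG(s).
\end{equation}

{\bf Step 1. The adjoint equation.} Fix $S\ge1$ and $s\le t-S$. For $r\in[s,s+S]$ put $m_r=\varphi_{r-s}(m(X_s))$ and $q_r=E_x[p_r|\cF_s]$. By \eqref{eq:p},
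\[
q_r=\int_r^\infty e^{(r'-r)A^T}\ell\,E_x[\xi_{r'}|\cF_s]\,dr'.
\]
Since $m_r$ is $\cF_s$-measurable, this means that
\[
-\dot q_r=DF(m_r)^Tq_r+\ell\,E_x\big[\xi_r-f'(\ell\cdot m_r)\,b\cdot p_r\,\big|\,\cF_s\big].
\]
The variable inside the conditional expectation is always $O(I_r)$. On $\cG$ it is bounded by $C_S\sqrt\rho\,I_r$, by \eqref{eq:spread}, \eqref{eq:track}, \eqref{eq:flat} and $\|W\1-\1\|\le\rho$. Let $\approx$ denote equality up to an error whose $L^2$ norm is at most $C_S(\sqrt\rho\,G(s)+N^{-3/2})$. As $G(r)\le e^{2aS}G(s)$ and $P_x(\cG^c)\le N^{-4}$, variation of constants gives
\[
p_s\approx D\varphi_S(m_s)^Tq_{s+S}.
\]
For a cycle, \eqref{eq:ward} and \eqref{eq:track} give in the same way
\[
F(m_{s+S})\cdot q_{s+S}\approx E_x[U'_{t-s-S}(X_{s+S})|\cF_s]=U'_{t-s}(X_s).
\]
Combining these two relations with \eqref{eq:floq}, we obtain
\begin{equation}\label{eq:key}
\big[p_s-U'_{t-s}(X_s)\,\eta(m_s)\big]\le Ce^{-2\nu S}G(s+S)+C_S\big(\sqrt\rho\,G(s)+N^{-3/2}\big).
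\end{equation}
For an equilibrium this holds without the term containing $\eta$. For a cycle that term has norm at most $C\omega$, since $U'_{t-s}(X_s)$ is a martingale.

{\bf Step 2. Contraction.} Let $K=\sup_{s\le t}g(s)/w(s)$, which is finite. Since $w(r)\le e^{\nu(r-s)}w(s)$ for $r\ge s$ and $\nu\le a$, we have $G(s)\le C(K+1)w(s)$ for $s\le t$. Thus the right side of \eqref{eq:key} is at most
\begin{equation}\label{eq:key2}
(Ce^{-\nu S}+C_S\sqrt\rho)(K+1)\,w(s).
\end{equation}
For $s\geq t-S$, \eqref{eq:gp} and Gronwall's lemma give $g(s)\le C_SG(t)\le C_Sw(s)$. Altogether,
\[
K\le C_S+(Ce^{-\nu S}+C_S\sqrt\rho)(K+1).
\]
Choosing first $S$ large and then $\rho$ small, we get $K\le C$. Hence $G\le Cw$, and \eqref{eq:grad} follows from \eqref{eq:flat}. Finally, use \eqref{eq:key} and \eqref{eq:key2} at $s=0$, with $S$ tending to infinity sufficiently slowly as $\rho\to0$. Together with \eqref{eq:flat} this proves \eqref{eq:dir}.
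\end{proof}

We say that $\Phi$ is \emph{smooth of size $K$} if, for every path, $t\mapsto\Phi\circ\theta_t$ is $C^2$ and is bounded by $K$ together with its first two derivatives. Examples are the functionals $\int k(s)\,\Phi_0\circ\theta_s\,ds$ with $\Phi_0$ bounded and $k\in C_c^\infty(]0,1[)$. Shifts preserve the size. For smooth $\Phi$ the function $U_t'(x)$ is jointly continuous, so $U_t(x)$ is jointly differentiable in $(t,x)$. Complex functionals are handled through their real and imaginary parts. Set
\[
t_1=(\log N)^2 .
\]

\begin{corollary}\label{cor:point}
Let $\Gamma$ be a stable cycle and let $\Phi$ be smooth of size $K$. For $x\in\cB$ and $t_1/2\le t\le2t_1$,
\[
\|N\nabla U_t(x)\|\le C|U_t'(x)|+CKN^{-1/2}\log N .
\]
\end{corollary}

\begin{proof}
We may take $K=1$. Apply Proposition \ref{prop:grad} to $\Phi\circ\theta_{t/2}$ with horizon $t/2$. The left side is then at most $C(\omega+N^{-1})$, where $\omega^2=U_t'(x)^2+\Var_xU'_{t/2}(X_{t/2})$. This variance is at most $f^*N^{-1}\int_0^{t/2}E_x\|N\Delta U'_{t-s}(X_s)\|^2ds$. By \eqref{eq:grad}, applied to $\Phi'$ with horizon $t$, it is at most $Ct/N$.
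\end{proof}

\section{Long-time behaviour of the network}\label{sec:long}

\subsection{Phase diffusion}

In this subsection $\Gamma$ is a stable cycle, and $x_*=\gamma(0)\1$. Nothing is assumed about the flow away from $\Gamma$.

\begin{thm}\label{thm:phase}
For every $W$ satisfying Assumption \ref{ass:W} there are a measurable map $\vartheta:(\R^\kappa)^N\to\T$, a deterministic function $\mu_W:\R_+\to\T$ and a number $\sigma_W^2$ with the following properties.

1. We have $\sigma_W^2=\sigma_0^2+o_\rho(1)$, and $|\bar x-\gamma(T\vartheta(x))|=o_\rho(1)$ for $x\in\cB$.

2. If $t_N/N\to s\in\,]0,\infty[$, then for every integer $n$, uniformly in $x\in\cB$,
\begin{equation}\label{eq:BM}
E_x\,\chi\big(n(\vartheta(X_{t_N})-\vartheta(x)-\mu_W(t_N))\big)=e^{-2\pi^2n^2\sigma_W^2s}+o_N(1).
\end{equation}
\end{thm}

\begin{remark}
By \eqref{eq:track} and the Markov property, the centred increments of $s\mapsto\vartheta(X_{sN})$ over disjoint intervals are asymptotically those of a Brownian motion on $\T$ with variance $\sigma_W^2$. The constant \eqref{eq:sigma0} is the one given by the classical phase reduction, as in \cite{gps}.
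\end{remark}

We first construct the phase.

\begin{lemma}\label{lem:phase}
There are a number $T_W=T+o_\rho(1)$, a measurable map $\vartheta$ such that $|\bar x-\gamma(T\vartheta(x))|=o_\rho(1)$ on $\cB$, and a $\T$-valued functional $\hat\vartheta$ with the following properties. If $\Phi$ is smooth of size $K$, then uniformly in $\Phi$, $x\in\cB$ and $s\ge0$,
\begin{align}
U_{t_1+s}(x)&=U_{t_1+s+T_W\vartheta(x)}(x_*)+K\,o_N(1),\label{eq:P1}\\
U_{t_1+s}(x_*)&=U_{t_1+s+T_W}(x_*)+K\,o_N(1).\label{eq:P2}
\end{align}
Moreover, uniformly for $x\in\cB$ and $s$ in a bounded subset of $\R_+$,
\begin{equation}\label{eq:P3}
\hat\vartheta\circ\theta_{t_1+s}-\vartheta(x)-s/T_W\to0\quad\text{in $\T$, in $P_x$-probability.}
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. A reference observable.} Let
\[
\Psi_0=({\rm Id}-e^{TA})^{-1}\int_0^Te^{(T-s)A}b\,d\bar Z_s=({\rm Id}-e^{TA})^{-1}(\bar X_T-e^{TA}\bar X_0).
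\]
Choose a bounded Lipschitz function $\tilde\chi$ on $\R^\kappa$ with $\tilde\chi(\gamma(s))=\chi(s/T)$, and a probability density $k\in C_c^\infty(]0,1[)$. Define
\[
\Psi=\int k(s)\chi(-s/T)\,\tilde\chi(\Psi_0\circ\theta_s)\,ds,\qquad H_t(x)=E_x[\Psi\circ\theta_t].
\]
The functional $\Psi$ is smooth of size $C$, and $\sup_y\Var_y\Psi\le C/N$ by Corollary \ref{cor:lin}. Let $x\in\cB$ and $t\le2t_1$. From \eqref{eq:grad} with $v=C/N$ we get
\begin{equation}\label{eq:conc}
\Var_x(\Psi\circ\theta_t)\le C(1+t)/N .
\end{equation}
On $\cG$, \eqref{eq:track} gives $\Psi_0\circ\theta_{t+s}=\varphi_s(m(X_t))+o_\rho(1)$ for $s\le1$. Hence $|\Psi\circ\theta_t|=1+o_\rho(1)$ and $\Psi'\circ\theta_t=(2\pi i/T)\,\Psi\circ\theta_t+o_\rho(1)$ on $\cG$. Together with \eqref{eq:conc}, this shows that $|H_t(x)|=1+o_\rho(1)$ and that $\Theta(t,x)=\arg H_t(x)\in\R/2\pi\mathbb Z$ satisfies
\begin{equation}\label{eq:Theta}
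\partial_t\Theta=2\pi/T+o_\rho(1),\qquad\|N\nabla\Theta-\partial_t\Theta\;\eta(m(x))\1\|=o_\rho(1)
\end{equation}
for $t_1/2\le t\le2t_1$. The second relation is \eqref{eq:dir}.

{\bf Step 2. Transport along the level sets of $\Theta$.} Let $(x(r))_{0\le r\le1}$ be a piecewise $C^1$ path in $\cB$ with $\int_0^1\|\dot x\|\,dr\le C$. Let $t(r)$ be the continuous solution of $\Theta(t(r),x(r))=\Theta(t_1,x(0))$ with $t(0)=t_1$. By \eqref{eq:Theta},
\begin{equation}\label{eq:tr}
\dot t=-\nabla\Theta\cdot\dot x/\partial_t\Theta=-\eta(m(x))\cdot\dot{\bar x}+o_\rho(1)\|\dot x\|,
\end{equation}
so $t(r)$ exists on $[0,1]$ and stays within a bounded distance of $t_1$. Let $\Phi$ be real and smooth of size $K$. At a given point $(t,x)$ of the curve put $\beta=U_t'(x)/\partial_t\Theta(t,x)$, and consider
\[
\tilde\Phi=\Phi-\beta\,{\rm Im}\big(\Psi/H_t(x)\big),
\]
where $\beta$ and $H_t(x)$ are regarded as constants. This functional is smooth of size $CK$, with $\tilde U_t'(x)=0$ and $\nabla\tilde U_t(x)=\nabla U_t(x)-\beta\nabla\Theta(t,x)$. By Corollary \ref{cor:point},
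\[
\Big|\frac d{dr}U_{t(r)}(x(r))\Big|=|\nabla\tilde U_t(x)\cdot\dot x|\le CKN^{-1/2}\log N\;\|\dot x\| .
\]
Consequently
\begin{equation}\label{eq:transport}
U_{t_1}(x(0))=U_{t(1)}(x(1))+K\,o_N(1),
\end{equation}
and $t(1)$ does not depend on $\Phi$.

{\bf Step 3. Period and phase.} For the loop $x(r)=\gamma(-rT)\1$ put $T_W=t(1)-t_1$. As $\eta\cdot\dot\gamma=1$, \eqref{eq:tr} gives $T_W=T+o_\rho(1)$. Applying \eqref{eq:transport} to $\Phi\circ\theta_s$ gives \eqref{eq:P2}.

For $x\in\cB$ write $m(x)=\gamma(s_x)$ with $T/2\le s_x<3T/2$. Join $x$ to $m(x)\1$ by a segment, and then follow $\gamma(s)\1$ from $s=s_x$ back to $s=0$. For this path $t(1)-t_1=s_x+o_\rho(1)$. Define $\vartheta(x)=(t(1)-t_1)/T_W$ modulo $1$, and put $\vartheta=0$ outside $\cB$. This map is measurable and $|\bar x-\gamma(T\vartheta(x))|=o_\rho(1)$ on $\cB$. Relations \eqref{eq:transport} and \eqref{eq:P2} give \eqref{eq:P1}.

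The map $r\mapsto\Theta(t_1+rT_W,x_*)$ takes the same value at $0$ and at $1$, and has derivative $2\pi+o_\rho(1)$. It is therefore a homeomorphism from $\T$ to $\R/2\pi\mathbb Z$, and its inverse $\iota$ has Lipschitz constant at most $1$. Put $\hat\vartheta=\iota(\arg\Psi)$. By \eqref{eq:P1} and \eqref{eq:P2} for $\Psi$, we have $\iota(\Theta(t_1+s,x))=\vartheta(x)+s/T_W+o_N(1)$. Now \eqref{eq:P3} follows from \eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
{\bf Step 1. Independent increments.} For a fixed integer $n$ define
\[
\Phi_n=\int k(s)\chi(-ns/T_W)\,\chi(n\hat\vartheta\circ\theta_s)\,ds,\qquad V^n_t(x)=E_x[\Phi_n\circ\theta_{t_1+t}],\qquad\phi_n(t)=E_{x_*}\chi(n\vartheta(X_t)).
\]
The functional $\Phi_n$ is smooth of size $C_n$. By \eqref{eq:P3}, for $x\in\cB$ and $0\le s\le T_W$,
\begin{equation}\label{eq:V}
V_s^n(x)=\chi\big(n(\vartheta(x)+s/T_W)\big)+o_N(1),\qquad\partial_sV_s^n(x)=\frac{2\pi in}{T_W}V^n_s(x)+o_N(1).
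\end{equation}
Let $t_0\le t\le N^{4/3}$. We use \eqref{eq:V} at the point $X_t$, which lies in $\cB$ on $\cG$, and \eqref{eq:P1}. Uniformly in $t$ and $x\in\cB$,
\begin{equation}\label{eq:incr}
\begin{split}
E_x\chi(n\vartheta(X_t))&=V^n_t(x)+o_N(1)=E_{x_*}V^n_{T_W\vartheta(x)}(X_t)+o_N(1)\\
&=\chi(n\vartheta(x))\,\phi_n(t)+o_N(1).
\end{split}
\end{equation}
By the Markov property, for $t,t'$ in the same range,
\begin{equation}\label{eq:mult}
\phi_n(t+t')=\phi_n(t)\phi_n(t')+o_N(1).
\end{equation}

{\bf Step 2. Gaussian increments.} Under $P_{x_*}$ consider the bounded martingale $Y_r=V^1_{t-r}(X_r)$, $r\le t$. By \eqref{eq:grad} at $s=0$, $\|N\Delta V^1_{t-r}\|\le C$ on $\cB$. Until $X$ leaves $\cB$, the predictable bracket of $Y$ therefore grows at rate at most $C/N$, and its jumps are at most $CN^{-1/2}$. The exit has probability at most $N^{-4}$. The Burkholder--Rosenthal inequality gives
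\begin{equation}\label{eq:four}
E_{x_*}|\chi(\vartheta(X_t))-\phi_1(t)|^4\le C(t/N)^2+o_N(1),\qquad1-|\phi_1(t)|^2\le Ct/N+o_N(1).
\end{equation}
Take $t=t_N/J$ with $J$ a fixed integer. By \eqref{eq:four} we can write $\vartheta(X_t)=\beta+\xi$ modulo $1$, where $\beta$ is deterministic and $\xi$ is real and centred, with $E\xi^4\le C(s/J)^2+o_N(1)$. Taylor's formula and \eqref{eq:mult} yield
\[
\phi_n(t_N)=\chi(nJ\beta)\exp(-2\pi^2n^2JE\xi^2)+O(J^{-1/2})+o_N(1),\qquad JE\xi^2\le Cs+o_N(1),
\]
where the $O$ term depends on $n$ and $s$. Let $2\pi\mu_W(t)=\arg\phi_1(t)$. Comparing the last formula with the case $n=1$ and letting $J\to\infty$ after $N$, we find
\[
\phi_n(t_N)=\chi(n\mu_W(t_N))\,|\phi_1(t_N)|^{n^2}+o_N(1),\qquad|\phi_1(t_N)|\ge e^{-Cs}+o_N(1).
\]
Define $\sigma_W^2\in[0,C]$ by $|\phi_1(N)|=e^{-2\pi^2\sigma_W^2}$. By \eqref{eq:mult}, $|\phi_1(sN)|=e^{-2\pi^2\sigma_W^2s}+o_N(1)$ for rational $s>0$. By \eqref{eq:mult} and the second part of \eqref{eq:four}, the same is true of $|\phi_1(t_N)|$ whenever $t_N/N\to s$. With \eqref{eq:incr}, this proves \eqref{eq:BM}.

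{\bf Step 3. The variance.} Let $t=sN$ with $s\le1$ fixed, and $m_r=m(X_r)$. We compute $E_{x_*}|Y_t-Y_0|^2$ from the bracket of $Y$, using \eqref{eq:dir} and \eqref{eq:spread}:
\[
1-e^{-4\pi^2\sigma_W^2s}=\frac1NE_{x_*}\int_0^tf(\ell\cdot m_r)\big(b\cdot\eta(m_r)\big)^2\,|(\partial_tV^1_{t-r})(X_r)|^2dr+s\,o_\rho(1)+o_N(1).
\]
If $X_r\in\cB$ and $r\le t-t_0$, then \eqref{eq:V}, \eqref{eq:incr} and \eqref{eq:four} give
\[
|(\partial_tV^1_{t-r})(X_r)|^2=(2\pi/T_W)^2|\phi_1(t-r)|^2+o_N(1)=(2\pi/T_W)^2+O(s)+o_N(1).
\]
By \eqref{eq:track}, on $\cG$ the integral of $f(\ell\cdot m_r)(b\cdot\eta(m_r))^2$ over any interval of length $T$ is $T^3\sigma_0^2+o_\rho(1)$. Hence $\sigma_W^2=\sigma_0^2+o_\rho(1)+O(s)+o_N(1)$, and we take $s=\rho$.
\end{proof}

\subsection{Reaching the stable orbit}

Near an unstable orbit the fluctuations of $\bar X$, of order $N^{-1/2}$, are much smaller than the error term in \eqref{eq:pseudo}. The following proposition, proved in the Appendix, shows that this error cannot hold the process there.

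\begin{proposition}\label{prop:escape}
If $\Lambda$ is an unstable hyperbolic orbit, there are $\delta,c,C>0$ such that for $\|x\|\le R$,
\[
P_x\big(\dist(\bar X_t,\Lambda)\le\delta\text{ for all }t\le C\log N\big)\le1-c .
\]
\end{proposition}

\begin{corollary}\label{cor:reach}
Grant Assumption \ref{ass:MS} and suppose that $\Gamma$ is the only stable orbit. For every $\varepsilon>0$ there is $C_\varepsilon$ such that $P_x(X_t\in\cB)\ge1-\varepsilon-o_N(1)$ for $\|x\|\le N$ and $C_\varepsilon\log N\le t\le N^2$. In particular $\pi(\cB)=1-o_N(1)$.
\end{corollary}

\begin{proof}
Choose $\delta\le\delta_0$, $c$ and $C$ so that Proposition \ref{prop:escape} holds for all unstable orbits and the closed $\delta$-neighbourhoods of the orbits are disjoint. Let $O$ be the union of the open $\delta/2$-neighbourhoods of the orbits. No point of the compact set $\{|m|\le R+1\}\setminus O$ is chain recurrent. So there are $\varepsilon_0>0$ and a cover of this set by $K$ balls, none of which is visited by an $\varepsilon_0$-solution at two times differing by $1$ or more.

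On $\cG$, after a time of order $\log N$, we have $\|X_t\|\le R$ and the path $y$ of Lemma \ref{lem:good} is an $\varepsilon_0$-solution. Cut the subsequent time into blocks of length $C\log N$. At most $2K$ blocks contain a time at which $y\notin O$. During each other block, $y$ stays within $\delta/2$, and $\bar X$ within $\delta$, of a single orbit. By Proposition \ref{prop:escape} and the Markov property there is $J=J(\varepsilon)$ such that, outside $\cG^c$ and an event of probability $\varepsilon$, more than $2K$ of the first $J$ blocks are not spent within $\delta$ of an unstable orbit. During one of them $y$ is within $\delta/2$ of $\Gamma$, and \eqref{eq:attr} gives the first claim. The second follows from Remark \ref{rem:pi}.
\end{proof}

\subsection{Convergence to equilibrium}

For $v>0$ let
\[
\cH(v)=\frac12\int_0^1\Big|\sum_{n\ne0}e^{-2\pi^2n^2v}\chi(n\vartheta)\Big|\,d\vartheta .
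\]
This is the total variation distance between the uniform law on $\T$ and a Gaussian law of variance $v$ taken modulo $1$. It decreases continuously and strictly from $1$ to $0$. Let $v_*$ be the solution of $\cH(v_*)=1/4$.

\begin{thm}\label{thm:mix}
Grant Assumption \ref{ass:MS}. There is $\rho>0$, depending only on $f$ and $h$, such that the following holds as $N\to\infty$, uniformly over all $W$ with $|W-\Pi|\le\rho$.

1. If the only stable orbit is a cycle, then for every $s>0$
\[
\cD_W(sN)=\cH(\sigma_W^2s)+o_N(1).
\]
Consequently $\tmix=(1+o_N(1))\,v_*N/\sigma_W^2$, where $\sigma_0^2/2\le\sigma_W^2\le2\sigma_0^2$.

2. If the only stable orbit is an equilibrium, then $\tmix\le C\log N$.

3. If there are at least two stable orbits and $W$ is doubly stochastic, then $e^{cN}\le\tmix\le e^{CN}$.
\end{thm}

\begin{remark}
In case 1, if $|W-\Pi|\to0$, then $\tmix/N\to v_*/\sigma_0^2$. This applies to the complete graph and to random regular graphs whose degree is taken large after $N$. At large fixed degree the order $N$ and the profile $\cH$ are the same, and only the variance changes. There is no cutoff.
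\end{remark}

\begin{proof}
{\bf Item 1.} By invariance, \eqref{eq:V} and Corollary \ref{cor:reach},
\[
\pi(\chi(n\vartheta))=\chi(nr/T_W)\,\pi(\chi(n\vartheta))+o_N(1),\qquad0\le r\le T_W .
\]
Hence $\vartheta$ is asymptotically uniform under $\pi$.

For the lower bound take $t=sN$. By \eqref{eq:P3} and the Markov property, $\hat\vartheta\circ\theta_t-\vartheta(X_{t-t_1})\to0$ in probability, both under $P_{x_*}$ and under $P_\pi$. So $\hat\vartheta\circ\theta_t$ is asymptotically uniform under $P_\pi$. By Theorem \ref{thm:phase}, under $P_{x_*}$ it is asymptotically Gaussian modulo $1$ with variance $\sigma_W^2s$. Total variation is lower semicontinuous for weak convergence. Passing to subsequences along which the mean and the variance converge, we get $\cD_W(sN)\ge\cH(\sigma_W^2s)-o_N(1)$.

For the upper bound, by Corollary \ref{cor:reach} at time $t_1$ it suffices to consider $x\in\cB$ and $t=sN-t_1$. Let $0\le\Phi\le1$ and put $\Phi^\varepsilon=\int k(r)\,\Phi\circ\theta_{\varepsilon r}\,dr$, which is smooth of size $C_\varepsilon$. We have $E_\pi\Phi^\varepsilon=E_\pi\Phi$, and $|U^\varepsilon_t(x)-U_t(x)|\le C\varepsilon/\sqrt s$ by Lemma \ref{lem:dil}. The function $G(r)=U^\varepsilon_{t_1+rT_W}(x_*)$ maps $[0,1]$ to $[0,1]$ and has Lipschitz constant at most $C_\varepsilon$. By \eqref{eq:P2}, $G(1)=G(0)+o_N(1)$. By \eqref{eq:P1},
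\[
U^\varepsilon_t(x)=E_xG(\vartheta(X_{t-t_1}))+o_N(1),\qquad E_\pi\Phi^\varepsilon=\pi(G(\vartheta))+o_N(1).
\]
Up to $o_N(1)$, such functions $G$ are uniformly approximated by their Fej\'er sums, at a rate depending only on $\varepsilon$. Thus \eqref{eq:BM} gives, uniformly in $\Phi$,
\[
|U_t(x)-E_\pi\Phi|\le\cH(\sigma_W^2s)+C\varepsilon/\sqrt s+o_N(1).
\]
Letting $\varepsilon\to0$ proves the formula for $\cD_W$. The formula for $\tmix$ follows by monotonicity.

{\bf Item 2.} By \eqref{eq:grad} with $\omega=0$, we have $\|N\nabla U_t\|\le C(N^{-1}+\sqrt Ne^{-\nu t})$ on $\cB$ for all $0\le\Phi\le1$. The set $\cB$ is convex, with diameter at most $2R$ for the norm $\|\cdot\|$. So for $t=\nu^{-1}\log N$ the oscillation of $U_t$ on $\cB$ is $o_N(1)$. It remains to apply Corollary \ref{cor:reach} with $\varepsilon=1/8$.

{\bf Item 3.} Let $\Gamma$ be one of two stable orbits, and start from $m\1$ with $m\in\Gamma$. The matrix $Q$ has norm at most $2$ on $\ell^1$. Separating the neurons with $|X^j_t|\le K$ from the others, we get
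\[
|\bar\lambda(X_t)-f(\ell\cdot\bar X_t)|\le C\rho K+\frac CN\sum_j|X^j_t|\,1_{\{|X^j_t|>K\}} .
\]
Fix a small $\varepsilon>0$. If $K$ is large, then by \eqref{eq:Y} and Chernoff's bound the last term stays below $\varepsilon$ on a given unit time interval, except with probability $e^{-cN}$. The same is true of the increments of $\bar M$. Take $\rho\le\varepsilon/K$. With probability $1-o_N(1)$, the path $y$ is then a $C\varepsilon$-solution up to time $e^{cN/2}$, and by \eqref{eq:attr} $\bar X$ stays within $C\varepsilon$ of $\Gamma$. The variable $\bar X_{t+S}-e^{SA}\bar X_t$ is a function of $\theta_tZ$, and for a large fixed $S$ it is also within $C\varepsilon$ of $\Gamma$. It therefore distinguishes the two orbits. Hence $\cD_W(e^{cN/3})\ge1/2-o_N(1)$.

For the upper bound, couple $P_x$, where $\|x\|\le N$, with $P_\pi$ on successive blocks of length $N$. If both states satisfy $\|\cdot\|\le R$ at the start of a block, use a maximal coupling of the spike trains on that block. By \eqref{eq:chi} and the Paley--Zygmund inequality it succeeds with probability at least $e^{-CN}$. Otherwise let the copies run independently. By Lemma \ref{lem:good}, each block after the first is an attempt with probability $1-o_N(1)$. So, with probability $1-o_N(1)$, at least half of the first $e^{2CN}$ blocks are attempts and one of them succeeds. At the end of the first successful block the two states are at Euclidean distance at most $C\sqrt Ne^{-2aN}$. By \eqref{eq:chi}, their entire futures can be coupled with probability $1-o_N(1)$.
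\end{proof}

\section{An example}\label{sec:ex}

Let $n\ge2$ and $c>0$, and consider the inhibitory network given by
\[
h(t)=-c\,e^{-t}\frac{t^n}{n!},\qquad f(u)=2+\tanh(u+2c).
\]
The sub-criticality condition $\|f\|_{Lip}\int|h|<1$ reads $c<1$. Put $c_*=\cos(\pi/(n+1))^{-(n+1)}$, so that $c_*=8$ for $n=2$.

\begin{proposition}
If $c<c_*$, item 2 of Theorem \ref{thm:mix} applies. There is $c^*>c_*$ such that item 1 applies for $c_*<c<c^*$.
\end{proposition}

\begin{proof}
The function $v=\ell\cdot m+2c$ solves $(\frac d{dt}+1)^{n+1}v=-c\tanh v$. With $r=c^{1/(n+1)}$ and $z_k=r^{-k}(\frac d{dt}+1)^kv$, equation \eqref{eq:mf} becomes
\[
\dot z_k=-z_k+rz_{k+1}\quad(0\le k<n),\qquad\dot z_n=-z_n-r\tanh z_0 .
\]
Following \cite{as}, let $V=\log\cosh z_0+\frac12\sum_{k\ge1}z_k^2$ and $w=(\tanh z_0,z_1,\dots,z_n)$. Since $w_0w_1+\dots+w_{n-1}w_n-w_nw_0\le\cos(\pi/(n+1))|w|^2$,
\[
\dot V\le-w_0(z_0-w_0)-\big(1-r\cos(\pi/(n+1))\big)|w|^2 .
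\]
By LaSalle's principle the origin is globally asymptotically stable for $c\le c_*$, so it is the only chain recurrent point. Its eigenvalues solve $(\zeta+1)^{n+1}=-c$, and it is hyperbolic for $c<c_*$.

At $c=c_*$ one pair $\zeta,\bar\zeta$ crosses the imaginary axis transversally, and the other eigenvalues have negative real part. There is no quadratic term, and the cubic term is $cv^3/3$. The resonant coefficient of the normal form is therefore
\[
\frac c{(n+1)(\zeta+1)^n}=-\frac{\zeta+1}{n+1},
\]
whose real part is $-1/(n+1)$. The Hopf bifurcation is supercritical, see \cite{ku}. So there is a neighbourhood of the origin whose maximal invariant set, for $c$ slightly above $c_*$, consists of the hyperbolic unstable origin, a stable cycle, and trajectories converging to that cycle. By compactness, the chain recurrent set lies in this neighbourhood when $c$ is close to $c_*$. It is invariant, and it contains no point of the basin of the cycle outside the cycle. Hence it consists of the origin and the cycle.
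\end{proof}

Thus, on random regular graphs of sufficiently large fixed degree, depending on $c$, the mixing time is $O(\log N)$ for $c<c_*$ and of order $N$ for $c_*<c<c^*$. If instead $h(t)=ce^{-t}t^n/n!$ and $f(u)=2+\tanh(u-2c)$ with $c>1$, the two non-zero solutions of $v=c\tanh v$ are stable equilibria. The mixing time is then exponential, since the proof of item 3 does not use Assumption \ref{ass:MS}.

\appendix
\section{Proof of Proposition \ref{prop:escape}}

Write $\cR_t=\bar\lambda(X_t)-f(\ell\cdot\bar X_t)$, so that $d\bar X=(F(\bar X)+\cR_tb)\,dt+b\,d\bar M$. The idea is that $\cR_t$ fluctuates much less than $\bar X$ does.

\medskip
{\bf Step 1. Fluctuations of $\cR_t$.} Fix $t$ and a deterministic measurable function $\mathsf u:[0,t]\to\R$. We claim that there are a constant $r_t$ and a variable $\mathcal N_t$ with $E_x\mathcal N_t^2\le C\rho^2/N$ such that
\begin{equation}\label{eq:closure}
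|\cR_t-r_t|\le C\rho\|X_t\|\,|\ell\cdot\bar X_t-\mathsf u(t)|+C\rho\int_0^te^{-a(t-s)}|\ell\cdot\bar X_s-\mathsf u(s)|\,ds+|\mathcal N_t| .
\end{equation}
Put $\tilde u_i(x)=\sum_jQ_{ij}\,\ell\cdot x_j$ and $\psi(x)=N^{-1}\sum_if(\mathsf u(t)+\tilde u_i(x))-f(\mathsf u(t))$. As $f''$ is bounded, $|\cR_t-\psi(X_t)|$ is at most the first term on the right of \eqref{eq:closure}.

Consider the driven cascade having intensities $\tilde\lambda_i(s,x)=f(\mathsf u(s)+\tilde u_i(x))$. Let $V_s(x)$ be the expectation of $\psi(X_t)$ for this cascade started from $x$ at time $s$. Define $\cE^j$ and $\delta^j$ as in Lemma \ref{lem:resp}, but for the driven cascade. As in \eqref{eq:resp},
\[
\Delta_jV_s(x)=E\big[\cE^j_t\big(\psi(X_t+e^{(t-s)A}b\e_j)-\psi(X_t)\big)\big]+\int_s^tE\Big[\cE^j_r\sum_i\delta^j_i(r)\Delta_iV_r(X_r)\Big]dr .
\]
The matrix $(\delta_i^j(r))$ has entries $f'(\cdot)Q_{ij}h(r-s)+O(Q_{ij}^2h(r-s)^2)$, so its norm is at most $C\rho e^{-2a(r-s)}$. The difference of the two values of $\psi$ is $N^{-1}\sum_i\delta^j_i(t)$. Also $E(\cE^j_r)^2\le C$. By the Cauchy--Schwarz inequality, the bounded function $g(s)=\sup_x\|N\Delta V_s(x)\|$ satisfies
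\[
g(s)\le C\rho e^{-2a(t-s)}+C\rho\int_s^te^{-2a(r-s)}g(r)\,dr .
\]
For small $\rho$ this gives $g(s)\le C\rho e^{-a(t-s)}$. By the backward equation of the driven cascade we have, under $P_x$,
\[
\psi(X_t)=V_0(x)+\sum_j\int_0^t(\lambda_j-\tilde\lambda_j)\Delta_jV_s(X_s)\,ds+\sum_j\int_0^t\Delta_jV_s(X_{s-})\,dM^j_s .
\]
Since $|\lambda_j-\tilde\lambda_j|\le C|\ell\cdot\bar X_s-\mathsf u(s)|$, this proves \eqref{eq:closure} with $r_t=V_0(x)$.

\medskip
{\bf Step 2. Coordinates.} If $\Lambda=\{m\}$, let $\Upsilon(z)=m+z$ and $B=DF(m)$, and let $\mathcal C$ be a small ball centred at $0$. If $\Lambda$ is a cycle $\gamma$ of period $T$, real Floquet theory gives a matrix $B_0$ and a $2T$-periodic $C^2$ family of $\kappa\times(\kappa-1)$ matrices $J(s)$, such that $\dot J+JB_0=DF(\gamma)J$ and $(\dot\gamma,J)$ is invertible. Put $\Upsilon(s,y)=\gamma(s)+J(s)y$ and $B={\rm diag}(0,B_0)$, and let $\mathcal C$ be the product of $\R$ and a small ball.

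In both cases $\mathcal C$ is convex and $\Upsilon$ is a local diffeomorphism with bounded first and second derivatives. Put $\tilde F=(D\Upsilon)^{-1}F\circ\Upsilon$ and $\beta=(D\Upsilon)^{-1}b$. Given $\varepsilon>0$, choose the ball of radius at most $\varepsilon$, and so small that $|D\tilde F-B|\le\varepsilon$ on $\mathcal C$. Take $\rho\le\varepsilon$. The constants below do not depend on $\varepsilon$.

Let $\tau$ be the first time at which $\dist(\bar X,\Lambda)>\delta$. If $\delta$ is small, then up to time $\tau$ the path $\bar X$ lifts to an adapted path $z$ in $\mathcal C$. Its jumps are $\beta_N(z_-)/N$, where $\beta_N=\beta+O(1/N)$. Thus
\begin{equation}\label{eq:z}
dz_t=(Bz_t+q_t)\,dt+\beta_N(z_{t-})\,d\bar M_t,\qquad q_t=\tilde F(z_t)-Bz_t+\beta(z_t)\cR_t+O(1/N).
\end{equation}
Let $P\ne0$ be the spectral projection of $B$ for the eigenvalues with positive real part. For some $\alpha>0$ and all $t\ge0$,
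\[
|e^{-tB}P|\le Ce^{-3\alpha t},\qquad|e^{tB}({\rm Id}-P)|\le C .
\]
Moreover $Pz$ is bounded on $\mathcal C$.

\medskip
{\bf Step 3. Staying near $\Lambda$ forces the unstable noise to be small.} Let $t_*=\alpha^{-1}\log N$ and $\cS=\{\tau>t_*\}\cap\cG$. Suppose that $P_x(\cS)\ge1-\varepsilon$. We shall reach a contradiction if $\varepsilon$ is small, and this will prove the proposition. For a random vector $Y$, let $\sd(Y)$ be the $L^2$ norm of $Y-E_x[Y|\cS]$ under $P_x(\cdot|\cS)$. Put
\[
\Sigma=\sup_{t\le t_*}e^{-\alpha t}\sd(z_t)<\infty .
\]
The point $\hat z_t=E_x[z_t|\cS]$ belongs to $\mathcal C$. Apply \eqref{eq:closure} with $\mathsf u(s)=\ell\cdot\Upsilon(\hat z_s)$. On $\cS$ we have $\|X_t\|\le C$ and $|\cR_t|\le C\rho$. Comparing $q_t$ with the constant $\tilde F(\hat z_t)-B\hat z_t+\beta(\hat z_t)r_t$, we obtain
\begin{equation}\label{eq:sdq}
\sd(q_t)\le C\varepsilon(\Sigma+N^{-1/2})e^{\alpha t}.
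\end{equation}
On $\cS$, solve \eqref{eq:z} forwards for $({\rm Id}-P)z$ and backwards for $Pz$:
\begin{align*}
({\rm Id}-P)z_t&=e^{tB}({\rm Id}-P)z_0+\int_0^te^{(t-s)B}({\rm Id}-P)\,(q_s\,ds+\beta_N\,d\bar M_s),\\
Pz_t&=e^{-(t_*-t)B}Pz_{t_*}-\int_t^{t_*}e^{-(s-t)B}P\,(q_s\,ds+\beta_N\,d\bar M_s).
\end{align*}
The stochastic integrals, stopped at $\tau$, have $L^2(P_x)$ norm at most $CN^{-1/2}e^{\alpha t}$. The term containing $z_{t_*}$ is at most $Ce^{\alpha t}/N$, and $z_0$ is deterministic. With \eqref{eq:sdq} we get $\Sigma\le C\varepsilon\Sigma+CN^{-1/2}$, hence $\Sigma\le CN^{-1/2}$. The second identity at $t=0$ now gives
\begin{equation}\label{eq:small}
\sd(\Xi)\le C\varepsilon N^{-1/2},\qquad\text{where }\ \Xi=\int_0^{t_*\wedge\tau}e^{-sB}P\beta_N(z_{s-})\,d\bar M_s .
\end{equation}

\medskip
{\bf Step 4. The unstable noise is not small.} Let $z^0_s$ be the lift of a solution of \eqref{eq:mf} running on $\Lambda$, and take $w=P^Tw\ne0$. Then $\psi(s)=(D\Upsilon(z^0_s)^{-1})^Te^{-sB^T}w$ is a bounded non-zero solution of \eqref{eq:adj}, and $b\cdot\psi(s)=w\cdot e^{-sB}P\beta(z_s^0)$. By Remark \ref{rem:nondeg}, $P\beta(z^0_s)$ does not vanish identically. Let $T_1=2T$ for a cycle and $T_1=1$ for an equilibrium. By periodicity, $\int_0^{T_1}|e^{-sB}P\beta(z_s^0)|^2ds\ge c$, uniformly in the starting point.

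On $\cS$ the path $z$ stays within $C\varepsilon$ of such a lift during $[0,T_1]$, by \eqref{eq:pseudo}. The predictable bracket of $\bar M$ grows at rate at least $f_*/N$. Therefore $E_x|\Xi|^2\ge c/N$. Moreover $E_x\Xi=0$, and $E_x|\Xi|^4\le C/N^2$ by the Burkholder--Rosenthal inequality. Since $P_x(\cS^c)\le\varepsilon$,
\[
\sd(\Xi)^2\ge E_x|\Xi|^2-E_x[|\Xi|^2;\cS^c]-4\big|E_x[\Xi;\cS^c]\big|^2\ge\frac{c-C\sqrt\varepsilon}N .
\]
For small $\varepsilon$ this contradicts \eqref{eq:small}. \qed

\end{document}
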